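\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, mathtools, mathrsfs}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\LiA}{\operatorname{Li}_A}
\newcommand{\LiAS}{\operatorname{Li}_A^{\star}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
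\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tpi}{\widetilde{\pi}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Linear relations among Thakur's multiple zeta values over arbitrary coefficient fields and modulo the Carlitz period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hu, Huang, Lai and Li found the dimension $d_w$, a basis and all linear relations for the $\bbF_q$-span of Thakur's multiple zeta values of weight $w$. We replace $\bbF_q$ by an arbitrary subfield $L$ of the algebraic closure of $K=\bbF_q(\theta)$. Put $n_L=[L(\theta^q-\theta):L]$. We prove that their theorem holds over $L$ if and only if $n_L$ exceeds a threshold
$\mu_w\sim\frac{p-1}{2pq}\,w\log_pw\log_qw$,
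which we determine to within $2w/(q-1)$. Uniformly in $L$, the $L$-span has dimension $(1+O(w^{-1/2}))\min\{n_Ld_w^{(K)},d_w\}$, where $d_w^{(K)}$ is the dimension over $K$.

We also determine the exact dimension and all $\bbF_q$-linear relations modulo each power of $\tpi^{q-1}$, where $\tpi$ is the Carlitz period. In particular, we find all rational multiples of $\tpi^w$ that are $\bbF_q$-linear combinations of multiple zeta values of weight $w$.
\end{abstract}

\section{Introduction}

A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_r)$ of positive integers. Its \emph{weight} is $\wt(\fs)=s_1+\cdots+s_r$, and $\cI_w$ is the set of tuples of weight $w$. We fix a power $q=p^{\nu}$ of a prime $p$. Implied constants depend only on $q$.

\subsection{Classical multiple zeta values}

Conjectures of Zagier and Hoffman predict the dimension and a basis of the $\bbQ$-span of the real multiple zeta values (MZVs) of a given weight. Brown \cite{Brown} showed that the predicted basis spans, but its independence is open. Since $\zeta(2k)\in\bbQ\pi^{2k}$, one also studies these values modulo $\pi^2$.

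Both questions have function field analogues, with one extra feature. The field $\bbQ$ has no proper subfield, whereas $\bbF_q(\theta)$ has many, and each of them poses its own dimension problem.

\subsection{Thakur's multiple zeta values in positive characteristic}

Put $A=\bbF_q[\theta]$, $K=\bbF_q(\theta)$, $K_\infty=\bbF_q(\!(1/\theta)\!)$ and
\[
D=\theta^q-\theta,\qquad \ell_n=\prod_{i=1}^n(\theta-\theta^{q^i}).
\]
Let $\overline K$ be the algebraic closure of $K$ inside a fixed algebraic closure of $K_\infty$. Thakur's MZVs \cite{Thakur2004} and the Carlitz multiple polylogarithm values (CMPLVs) \cite{Chang} are
\[
\zeta_A(\fs)=\sum_{\substack{a_1,\ldots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}}\frac1{a_1^{s_1}\cdots a_r^{s_r}},
\qquad
\LiA(\fs)=\sum_{n_1>\cdots>n_r\ge0}\frac1{\ell_{n_1}^{s_1}\cdots\ell_{n_r}^{s_r}}.
\]
Both equal $1$ for the empty tuple. Allowing equalities among the $n_i$ gives $\LiAS(\fs)$, and imposing $n_1<n$ gives $\Li_{<n}(\fs)$. The Carlitz period satisfies
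\[
\tpi^{q-1}=-D\zeta_A(q-1)=-D\LiA(q-1).
\]

For a subring $L$ of $\overline K$, let $\cZ_w^{(L)}$ be the $L$-span of the $\zeta_A(\fs)$ with $\fs\in\cI_w$. With $P(x)=1/(1-x-\cdots-x^q)$, define
\begin{equation}\label{eq_dims}
W(x)=\sum_{w\ge0}d_w^{(K)}x^w=(1-x^q)P(x),\qquad \sum_{w\ge0}d_wx^w=W(x)+x^qP(x)^2.
\end{equation}
The case $L=K$ was conjectured by Todd \cite{Todd} and Thakur, and its spanning part is due to Ngo Dac \cite{Ngo}.

\begin{theorem}[Chang--Chen--Mishiba \cite{CCM2023}; Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP}]\label{thm_K}
The space $\cZ_w^{(K)}$ has dimension $d_w^{(K)}$. For $w\ge1$, a basis is formed by the $\zeta_A(s_1,\ldots,s_r)$ of weight $w$ with all $s_i\le q$ and $s_r<q$.
\end{theorem}

Im, Kim and Ngo Dac \cite{IKN} found the first relation over $\bbF_q$. The case $L=\bbF_q$ was then settled by means of the \emph{quadruple-carry relations}, an explicit family of relations among CMPLVs with coefficients in $\bbF_p$ \cite[Lemma 2.5]{HHLL}. Let $\cB_w$ consist of the tuples of weight $w$ with all entries at most $2q$ and at most one entry greater than $q$.

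\begin{theorem}[{Hu--Huang--Lai--Li \cite[Theorems 1.7 and 1.8]{HHLL}}]\label{thm_HHLL}
Let $w\ge1$ and $L=\bbF_q$.
\begin{itemize}
\item[\textup{(1)}] $\dim_L\cZ_w^{(L)}=d_w$.
\item[\textup{(2)}] The values $\LiAS(\fs)$, $\fs\in\cB_w$, form an $L$-basis of $\cZ_w^{(L)}$.
\item[\textup{(3)}] The quadruple-carry relations span all $L$-linear relations among the CMPLVs of weight $w$.
\end{itemize}
\end{theorem}

Subfields of $\bbF_q$ are covered by \cite[Remark 1.10]{HHLL}, and Hu \cite{Hu} has since given another approach to the relations and the dimension. Besides these two theorems, we use the following facts about MZVs.

\begin{theorem}\label{thm_facts}
\textup{(i)} The MZVs and the CMPLVs of weight $w$ have the same $\bbF_p$-span \textup{(\cite{IKN}; see \cite[Remark 1.6]{HHLL})}.

\textup{(ii)} Every CMPLV of weight $w$ is an $\bbF_p[D]$-linear combination of the basis in Theorem \ref{thm_K} \textup{(\cite{IKN}; see \cite[Lemma 3.2]{HHLL})}.

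\textup{(iii)} MZVs of weight $w$ that are linearly independent over $K$ remain so over $\overline K$ \textup{(Chang \cite{Chang})}.
\end{theorem}

Individual MZVs lying in $K\tpi^w$, called Eulerian, are studied in \cite{LRT,CPY}. The quotient of the $K$-algebra of MZVs by $\zeta_A(q-1)$ is studied in \cite{CCM2022,Mishiba,Tsui}.

\subsection{Main results in this paper}

Our results are expressed through one explicit sequence.

\begin{definition}\label{def_M}
For $d\ge1$ and $m=\nu k+s$ with $k\ge0$ and $0\le s<\nu$, put $\rho_d(m)=p^s$ if $d\mid k$, and $\rho_d(m)=1$ otherwise. For $J,j\ge0$ put
\[
\psi_d(J)=\sum_{i=1}^J\Big(p^{\ord_pi}+1-\rho_d(\ord_pi)\Big),\qquad N_d=\frac{q^d-1}{q-1},
\]
\[
M_j=\prod_v v^{\psi_{\deg v}(\lfloor j/N_{\deg v}\rfloor)},\qquad e_j=\frac{\deg_\theta M_j}{q}-j,\qquad E(x)=\sum_{j\ge0}e_jx^{j(q-1)},
\]
where $v$ runs over the monic irreducible polynomials in $A$.
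\end{definition}

For prime $q$ we simply have $\psi_d(J)=\sum_{i\le J}p^{\ord_pi}$. The polynomial $M_j$ is invariant under the translations of $\theta$ by $\bbF_q$, so $M_j\in\bbF_q[D]$. Since $\psi_1(j)\ge j$, the number $e_j$ is a non-negative integer.

For a subfield $L$ of $\overline K$ put $n_L=[L(D):L]$, which is infinite when $D$ is transcendental over $L$.

\begin{theorem}\label{thm_L}
Let $w\ge1$ and $j=\lfloor w/(q-1)\rfloor$. There is an integer $\mu_w$ with
\begin{equation}\label{eq_mu}
e_j\le\mu_w\le e_j+2j
\end{equation}
such that the following hold for every subfield $L$ of $\overline K$.
\begin{itemize}
\item[\textup{(i)}] If $n_L>\mu_w$, all three assertions of Theorem \ref{thm_HHLL} are true over $L$. If $n_L\le\mu_w$, all three are false.
\item[\textup{(ii)}] The dimension of $\cZ_w^{(L)}$ depends on $L$ only through $n_L$. For a constant $C$ depending only on $q$,
\[
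1-\frac{C}{\sqrt w}\ \le\ \frac{\dim_L\cZ_w^{(L)}}{\min\{n_Ld_w^{(K)},\,d_w\}}\ \le\ 1.
\]
\end{itemize}
Moreover, as $w\to\infty$,
\begin{equation}\label{eq_asymp}
\mu_w=\frac{p-1}{2pq}\,w\log_pw\,\log_qw+O(w\log w).
\end{equation}
\end{theorem}

The fields in Theorems \ref{thm_K} and \ref{thm_HHLL} are the extreme cases $n_L=1$ and $n_L=\infty$. Every intermediate value occurs, since $L=\bbF_q(D^n)$ has $n_L=n$. For comparison, the degree bound for Theorem \ref{thm_facts}(ii) recorded in \cite[\S2.2]{Lai} yields the first half of (i) for $n_L\ge2^w$.

Our second theorem refines Theorem \ref{thm_HHLL} over $\bbF_q$ itself. Put
\[
\cZ_{w,k}=\cZ_w^{(\bbF_q)}\cap\tpi^{k(q-1)}\cZ^{(K)}_{w-k(q-1)},\qquad
\cE_j=\cZ_{j(q-1)}^{(\bbF_q)}\cap K\tpi^{j(q-1)},
\]
where spaces of negative weight are zero. Thus $\cZ_{w,k}$ records the $\bbF_q$-linear relations that hold modulo $\tpi^{k(q-1)}$. Define $\bar r_w$ and $\bar d_w$ by
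\begin{equation}\label{eq_bar}
\begin{split}
\sum_{w\ge0}\bar r_wx^w&=(1-x^{q-1})W(x),\\
\sum_{w\ge0}\bar d_wx^w&=(1-x^{q-1})\Big(\sum_{w\ge0}d_wx^w-E(x)\sum_{w\ge0}\bar r_wx^w\Big).
\end{split}
\end{equation}

\begin{theorem}\label{thm_pi}
Let $j,k\ge0$ and $u=w-k(q-1)\ge0$.
\begin{itemize}
\item[\textup{(i)}] The elements $D^i\,\tpi^{j(q-1)}/M_j$, $0\le i\le e_j$, form an $\bbF_q$-basis of $\cE_j$.
\item[\textup{(ii)}] $\cZ_{w,k}=\sum_{i\ge k}\cE_i\cdot\cZ_{w-i(q-1)}^{(\bbF_q)}$.
\item[\textup{(iii)}] $\dim_{\bbF_q}\cZ_{w,k}/\cZ_{w,k+1}=\bar d_u+e_k\bar r_u$. In particular, modulo $\tpi^{q-1}$ the MZVs of weight $w$ span an $\bbF_q$-space of dimension $\bar d_w$.
\end{itemize}
\end{theorem}

\begin{example}
For $q=2$ the first values are
\[
\begin{array}{c|cccccc}
w&1&2&3&4&5&6\\ \hline
d_w&1&2&4&8&15&28\\
e_w&0&1&2&5&5&8\\
\bar d_w&0&0&1&1&6&8
\end{array}
\]
Here $M_4=D^8(D+1)$, and the carry relations of \cite{IKN} give
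$\tpi^4/M_4=\zeta_A(1,2,1)+\zeta_A(1,1,1,1)$.
\end{example}

\begin{remark}
The map from MZVs to $v$-adic MZVs is an algebra homomorphism killing $\zeta_A(q-1)$ \cite{CCM2022}. So $\bar d_w$ bounds the $\bbF_q$-dimension of the span of the $v$-adic MZVs of weight $w$. Equality holds if $\zeta_A(q-1)$ generates the kernel, as conjectured there.
\end{remark}

\begin{remark}
Theorem \ref{thm_HHLL} is an input to our proofs. We do not obtain a closed formula for $\dim_L\cZ_w^{(L)}$ when $1<n_L\le\mu_w$, nor for $\mu_w$. By \eqref{eq_dimL} below, these numbers are governed by the splitting type of a vector bundle on $\bbP^1$. We describe the graded pieces of a filtration of this bundle, but not the splitting type itself.
\end{remark}

\subsection{Structure of this paper and the notation list}

The main step is to find a basis for the span of the MZVs over the local ring at each place of $K$. Section \ref{sec_ring} reduces this to a statement about a difference operator, which is proved in Sections \ref{sec_G} and \ref{sec_inj}. Section \ref{sec_bundle} assembles the local bases into a vector bundle. Theorems \ref{thm_pi} and \ref{thm_L} are deduced in Sections \ref{sec_pi} and \ref{sec_L}.

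\vspace{3mm}
\noindent\textbf{Notation}:
\begin{align*}
O_v,\ \fm_v&=\text{the local ring of $K$ at a place $v$, and its maximal ideal};\\
R,\ R^\circ,\ \sigma,\ \Delta&=\text{the rings and operators of Section \ref{subsec_ring}};\\
I(\omega_1,\ldots,\omega_r)&=\text{an iterated sum, see \eqref{eq_I}};\\
\Lambda_v,\ \Lambda_v^\circ&=\text{the lattices in $R$ and $R^\circ$ of Proposition \ref{prop_local}};\\
G_m,\ G^{[J]}&=\text{the elements of Definition \ref{def_G}};\\
\sV_w,\ \sP_j,\ \sH_s&=\text{the vector bundles of Section \ref{sec_bundle}}.
\end{align*}

\section{A difference ring and iterated sums}\label{sec_ring}

\subsection{The rings $R$ and $R^\circ$}\label{subsec_ring}

Let $a$ and $X$ be indeterminates, and put
\[
t_m=\theta^{q^m}-X\quad(m\ge0),\qquad y=a^{q-1}t_1,\qquad R=K[a,y],\qquad R^\circ=K[ay,y].
\]
Let $\sigma$ be the $K$-algebra endomorphism of $K(a,X)$ with $\sigma a=a/t_0$ and $\sigma X=X^q$, and let $\Delta=\sigma-1$. Then
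\begin{equation}\label{eq_sigma}
\sigma t_{m+1}=t_m^q,\qquad \sigma y=y-Da^{q-1},\qquad\sigma(ay)=a^q.
\end{equation}
Hence $\sigma R^\circ\subset R$ and $\Delta R^\circ\subset aR$. The last identity in \eqref{eq_sigma} encodes Thakur's fundamental relation \cite{Thakur2009}.

Give $a$ weight $1$ and $X$ weight $0$, so that $y$ has weight $q-1$. A subscript $w$ on a graded module denotes its part of weight $w$. Since $a^iy^l=a^wt_1^l$ with $w=i+l(q-1)$, a polynomial $\phi(X)$ satisfies
\begin{equation}\label{eq_crit}
\begin{aligned}
a^w\phi\in R&\iff(q-1)\deg\phi\le w,\\
a^w\phi\in aR&\iff(q-1)\deg\phi<w,\\
a^w\phi\in R^\circ&\iff(q-1)\deg\phi\le w\le q\ord_{t_1}\phi.
\end{aligned}
\end{equation}
The same criteria hold when $K$ is replaced by the local ring or the residue field of a finite place.

For $g\in R$ and $n\ge0$, let $g(n)$ be the value of $g$ at $a=1/\ell_n$, $X=\theta^{q^{n+1}}$. For $g\in R^\circ$ we have $(\sigma g)(n)=g(n+1)$. Since $y(0)=0$, every homogeneous $g\in R^\circ$ of positive weight satisfies
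\begin{equation}\label{eq_tel}
g(0)=0,\qquad g(n)=\sum_{m<n}(\Delta g)(m).
\end{equation}
In particular $y(n)=-D\Li_{<n}(q-1)$. So for any $g\in R$ the limit $g(\infty)=\lim g(n)$ exists in $K_\infty$, and it is obtained by setting $a=0$ and $y=\tpi^{q-1}$.

For $\omega_1,\ldots,\omega_r\in aR$, consider the convergent sum
\begin{equation}\label{eq_I}
I(\omega_1,\ldots,\omega_r)=\sum_{n_1>\cdots>n_r\ge0}\omega_1(n_1)\cdots\omega_r(n_r).
\end{equation}
We call $r$ its \emph{length}; the sum of length $0$ is $1$. Note that $\LiA(\fs)=I(a^{s_1},\ldots,a^{s_r})$.

The next lemma is summation by parts. It is the discrete form of the rule that removes an exact form from one of K.-T. Chen's iterated integrals. The same telescoping underlies the operators of Todd \cite{Todd}.

\begin{lemma}\label{lem_parts}
If $\omega_i=\Delta g$ with $g\in R^\circ$ homogeneous of positive weight, then
\[
I(\omega_1,\ldots,\omega_r)=I(\ldots,\omega_{i-1}g,\omega_{i+1},\ldots)-I(\ldots,\omega_{i-1},(\sigma g)\omega_{i+1},\ldots).
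\]
For $i=1$ the first term means $g(\infty)I(\omega_2,\ldots,\omega_r)$. For $i=r$ the second term is absent.
\end{lemma}

\begin{proof}
For $n>n'\ge-1$ we have $\sum_{n'<m<n}(\Delta g)(m)=g(n)-g(n'+1)$. Apply this to the sum over $n_i$, and use $g(0)=0$ if $i=r$.
\end{proof}

\subsection{Bases over the local rings}

Fix a place $v$ of $K$. Let $\cT_w$ be the $O_v$-span of the sequences $n\mapsto\ell_n^{-i}\Li_{<n}(\fs)$ with $i\ge0$ and $i+\wt(\fs)=w$. The stuffle product and the definition of $\Li_{<n}$ give
\begin{equation}\label{eq_T}
\cT_w\cT_{w'}\subset\cT_{w+w'},\qquad
f\in\cT_{w-1}\ \Longrightarrow\ \Big(n\mapsto\sum_{m<n}f(m)/\ell_m\Big)\in\cT_w.
\end{equation}
By Theorem \ref{thm_facts}(i), the limit in $K_\infty$ of a sequence in $\cT_w$ lies in $\cZ_w^{(O_v)}$.

Put $b=ay$ if $v$ is finite, and $b=ay/D$ if $v=\infty$.

\begin{proposition}\label{prop_local}
There are elements $g_j\in R^\circ_{j(q-1)}$ for $j\ge0$, with $g_0=1$, such that the modules
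\[
\Lambda_v=\bigoplus_{i,j\ge0}O_v\,a^ig_j,\qquad\Lambda_v^\circ=\bigoplus_{i,j\ge0}O_v\,b^ig_j
\]
have the following properties.
\begin{itemize}
\item[\textup{(a)}] If $v=\infty$, then $g_j=(y/D)^j$. If $v$ is finite, then $M_jg_j\in O_v[a,y]$, and its coefficient of $y^j$ is a unit.
\item[\textup{(b)}] $\Lambda_v$ is a ring containing $\Lambda_v^\circ$, and $\Delta\Lambda_v^\circ\subset a\Lambda_v$.
\item[\textup{(c)}] If $g\in\Lambda_v$ has weight $w$, then the sequence $g(n)$ lies in $\cT_w$.
\item[\textup{(d)}] If $g\in\Lambda_v^\circ$ is homogeneous of positive weight and $\Delta g\in\fm_v\Lambda_v$, then $g\in\fm_v\Lambda_v^\circ$.
\end{itemize}
\end{proposition}

By (a), the $a^ig_j$ form a $K$-basis of $R$ and the $b^ig_j$ form a $K$-basis of $R^\circ$.

\begin{proof}[Proof for $v=\infty$]
Here $\Lambda_v=O_v[a,g_1]$, $b=ag_1$, $\sigma g_1=g_1-a^{q-1}$, $\sigma b=a^q/D$ and $g_1(n)=-\Li_{<n}(q-1)$. This gives (b) and (c). Modulo $\fm_v$ we have $\Delta(b^ig_j)\equiv-a^ig_1^{i+j}$ for $i\ge1$. In a given weight $w\ge1$ these are distinct monomials, none equal to $a^w$. There is at most one further basis element $g_j$ of weight $w$, and $\Delta g_j$ contains $a^w$ with coefficient $\pm1$. This proves (d).
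\end{proof}

The finite places are treated in the next two sections. We first draw the consequence that we need.

By (d), the map $\Delta\colon\Lambda_v^\circ\to a\Lambda_v$ is split injective in each positive weight. Choose a homogeneous $O_v$-basis $\Omega_v$ of a graded complement to its image. Let $H(x)=\sum_{\omega\in\Omega_v}x^{\wt\omega}$. Counting monomials in $aR$ and $R^\circ$ gives
\begin{equation}\label{eq_H}
1-H(x)=\frac1{1-x^{q-1}}\Big(\frac1{1-x^q}-\frac x{1-x}\Big)=\frac1{(1-x^{q-1})W(x)}.
\end{equation}

\begin{proposition}\label{prop_basis}
The elements
\[
g_j(\infty)\,I(\omega_1,\ldots,\omega_r),\qquad j,r\ge0,\quad\omega_i\in\Omega_v,\quad j(q-1)+\sum_i\wt\omega_i=w,
\]
form an $O_v$-basis of $\cZ_w^{(O_v)}$.
\end{proposition}

\begin{proof}
They lie in $\cZ_w^{(O_v)}$ by (c) and \eqref{eq_T}. We claim that any $g(\infty)I(\omega_1,\ldots,\omega_r)$ of weight $w$, with homogeneous $g\in\Lambda_v$ and $\omega_i\in a\Lambda_v$, is an $O_v$-combination of the listed elements of length at most $r$. Indeed, $g(\infty)$ is an $O_v$-multiple of some $g_j(\infty)$. Write each $\omega_i$ as a combination of elements of $\Omega_v$ plus an element of $\Delta\Lambda_v^\circ$. By Lemma \ref{lem_parts} and (b), a term with an entry in $\Delta\Lambda_v^\circ$ is a combination of expressions of the same kind of length $r-1$. The claim follows by induction on $r$.

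The claim applies to every $\LiA(\fs)$, so the listed elements span. By \eqref{eq_H} there are $d_w^{(K)}$ of them. They are therefore independent by Theorem \ref{thm_K}.
\end{proof}

\section{The elements $G_m$ and the ring $\Lambda_v$}\label{sec_G}

In this section and the next, $v$ is a finite place of degree $d$. We abbreviate $O=O_v$, $N=N_d$ and $\rho_m=\rho_d(m)$. The element $\varpi=\theta-\theta^{q^d}$ is a uniformizer of $O$.

For $k\ge0$ put
\[
\alpha_k=a^{q^k}\prod_{i=1}^kt_i^{q^{k-i}},\qquad
\beta_k=\frac{\alpha_{k+d}}{\alpha_k},\qquad
\gamma_k=\beta_0\,\frac{t_{k+1}\cdots t_{k+d-1}}{t_1\cdots t_d}.
\]
In particular
\begin{equation}\label{eq_beta0}
\beta_0=a^{q^d-1}\prod_{i=1}^dt_i^{q^{d-i}}.
\end{equation}
Up to a constant factor, $\beta_0(n)$ is the coefficient of $x^{q^d-1}$ in Carlitz's product $\prod(1-x/f)$ over the non-zero $f\in A$ of degree less than $n$; see \cite{Thakur2004}. This motivates the definition but is not needed below.

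The element $\beta_k$ is a product of $q^kN$ factors of the form $a^{q-1}t_i=y+(\theta^{q^i}-\theta^q)a^{q-1}$. So it lies in $A[a,y]$ and is monic of degree $q^kN$ in $y$. By \eqref{eq_crit}, $\beta_k\in O[ay,y]$ and $\gamma_k\in aO[a,y]$.

\begin{lemma}\label{lem_beta}
We have $\sigma\beta_{k+1}=\beta_k^q$ and $\Delta\beta_k=\varpi^{q^k}\gamma_k\prod_{i<k}\beta_i^{q-1}$.
\end{lemma}

\begin{proof}
From \eqref{eq_sigma} we get $\sigma\alpha_{k+1}=\alpha_k^q$ and $\sigma\alpha_k=\alpha_k/t_k$. This gives the first identity, and also $\sigma\beta_k=\beta_kt_k/t_{k+d}$. Since $t_k-t_{k+d}=\varpi^{q^k}$, we obtain $\Delta\beta_k=\varpi^{q^k}\beta_k/t_{k+d}$. Finally, $\beta_i^q=\beta_{i+1}t_{i+1}/t_{i+d+1}$ gives
\[
\prod_{i<k}\beta_i^{q-1}=\frac{\beta_k}{\beta_0}\cdot\frac{t_1\cdots t_d}{t_{k+1}\cdots t_{k+d}}=\frac{\beta_k}{\gamma_kt_{k+d}}.\qedhere
\]
\end{proof}

Write $J=\sum_mJ_mp^m$ for the base $p$ expansion of $J$, and put $c_m=\psi_d(p^m)$. Cut $\{1,\ldots,J\}$ into consecutive blocks, with $J_m$ blocks of length $p^m$ and the longest first. On a block of length $p^m$ the function $\ord_p$ takes the same values as on $\{1,\ldots,p^m\}$. Therefore
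\begin{equation}\label{eq_c}
\psi_d(J)=\sum_mJ_mc_m,\qquad c_m=p^m+1-\rho_m+(p-1)\sum_{i<m}c_i.
\end{equation}
In particular $c_m=p^m$ for $m<\nu$. Since $1\le\rho_i\le p^{\nu-1}$, we also have
\begin{equation}\label{eq_cpos}
c_{m+1}-pc_m=(p-1)p^m-\rho_{m+1}+\rho_m>0\qquad(m\ge\nu-1).
\end{equation}

\begin{definition}\label{def_G}
For $m=\nu k+s$ with $0\le s<\nu$, let $\tau\in\{1,\ldots,d\}$ be congruent to $k$ modulo $d$, and put
\[
G_m=\varpi^{-c_m}\beta_k^{p^s},\qquad\chi_m=\beta_0^{\rho_m}/t_\tau^{p^s}.
\]
Put $G^{[J]}=\prod_mG_m^{J_m}$. For $j=NJ+r$ with $0\le r<N$, put $g_j=y^rG^{[J]}$.
\end{definition}

We have $\chi_m\in aO[a,y]$. Indeed, $\chi_m=(\beta_0/t_d)^{p^s}$ if $\tau=d$, while $t_\tau^q$ divides $\beta_0$ if $\tau<d$. By Lemma \ref{lem_beta},
\begin{equation}\label{eq_Gp}
\beta_0=\varpi G_0,\qquad
G_m^p=\varpi^{c_{m+1}-pc_m}\cdot\begin{cases}G_{m+1}&\text{if }s<\nu-1,\\ \sigma G_{m+1}&\text{if }s=\nu-1.\end{cases}
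\end{equation}

\begin{lemma}\label{lem_DG}
For $m=\nu k+s$ there are $\chi'\in aO[a,y]$ and $\widetilde G_i\in\{G_i,\sigma G_i\}$ such that
\[
\Delta G_m=\Big(\chi_mG_0^{p^s-\rho_m}+\varpi\chi'\Big)\prod_{i=s}^{m-1}\widetilde G_i^{\,p-1}.
\]
\end{lemma}

\begin{proof}
The operator $\Delta$ commutes with $p$-th powers, so we may raise the formula of Lemma \ref{lem_beta} to the power $p^s$. For $i<k$ we have
\[
\beta_i^{(q-1)p^s}=\beta_i^{q-p^s}(\sigma\beta_{i+1})^{p^s-1}
=\prod_{r=s}^{\nu-1}\big(\beta_i^{p^r}\big)^{p-1}\prod_{r=0}^{s-1}\big(\sigma\beta_{i+1}^{p^r}\big)^{p-1}.
\]
Hence $\Delta G_m=\varpi^{\epsilon}\gamma_k^{p^s}\prod_{i=s}^{m-1}\widetilde G_i^{\,p-1}$, where by \eqref{eq_c}
\[
\epsilon=p^m-c_m+(p-1)\sum_{i=s}^{m-1}c_i=\rho_m-1-(p-1)\sum_{i<s}p^i=\rho_m-p^s.
\]
As $t_{i+d}\equiv t_i\pmod\varpi$, we can write $\gamma_k=\beta_0/t_\tau+\varpi\gamma'$ with $\gamma'\in aO[a,y]$. Then
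\[
\varpi^\epsilon\gamma_k^{p^s}=\chi_mG_0^{p^s-\rho_m}+\varpi^{\rho_m}(\gamma')^{p^s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}\textup{(a)--(c)} for finite $v$]
Part (a) follows from the first formula in \eqref{eq_c} and the definition of $M_j$. Lemma \ref{lem_DG} and induction on $m$ give
\begin{equation}\label{eq_DGring}
\Delta G_m\in aO[a,y,G_0,\ldots,G_{m-1}].
\end{equation}
Let $\Lambda'=O[a,y,G_0,G_1,\ldots]$. Modulo $a\Lambda'$, formulas \eqref{eq_Gp} and \eqref{eq_DGring} show that $y^N\in OG_0$ and $G_m^p\in OG_{m+1}$. So the $g_j$ span $\Lambda'/a\Lambda'$, and induction on the weight gives $\Lambda'=\Lambda_v$. Thus $\Lambda_v$ is a ring containing $\Lambda_v^\circ$. The congruence $\sigma g\equiv g\pmod{a\Lambda_v}$ holds for $g=ay,\,y,\,G_m$, and hence for their products. This proves (b).

For (c) it suffices, by \eqref{eq_T}, to treat the generators of $\Lambda'$. The assertion is clear for $a$ and $y$. For $G_m$ it follows by induction from \eqref{eq_tel}, \eqref{eq_DGring} and \eqref{eq_T}.
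\end{proof}

\section{Injectivity of $\Delta$ modulo $v$}\label{sec_inj}

We now prove Proposition \ref{prop_local}(d). This is the step which shows that the exponents in $M_j$ cannot be increased.

Let $\kappa=O/\varpi O$, $\overline\Lambda=\Lambda_v/\varpi\Lambda_v$ and $S=\kappa[a,y]/(\beta_0)$. The monomials $a^iy^r$ with $r<N$ form a basis of $S$, and $\beta_0$ vanishes in $\overline\Lambda$. Hence
\[
\overline\Lambda=\bigoplus_{J\ge0}S\,G^{[J]}.
\]
By \eqref{eq_cpos} and \eqref{eq_Gp}, in $\overline\Lambda$ we have
\begin{equation}\label{eq_nil}
G_m^p=G_{m+1}\quad(m<\nu-1),\qquad G_m^p=0\quad(m\ge\nu-1).
\end{equation}
So $J$ defines a grading of the ring $\overline\Lambda$, which we call the \emph{level}.

\begin{lemma}\label{lem_lead}
Let $J\ge1$ and $m=\ord_pJ$. In $\overline\Lambda$,
\[
\Delta G^{[J]}=J_m\chi_mG^{[J-\rho_m]}+\text{terms of lower level}.
\]
\end{lemma}

\begin{proof}
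For $J=p^m$ this follows from Lemma \ref{lem_DG} by induction on $m$, because the induction hypothesis says that $\sigma G_i$ equals $G_i$ up to terms of lower level for $i<m$.

In general, write $G^{[J]}=G_m^{J_m}G'$, where $G'$ is a product of elements $G_l$ with $l>m$. Then
\[
\Delta G^{[J]}=\Delta(G_m^{J_m})\,\sigma G'+G_m^{J_m}\Delta G'.
\]
The first summand has the asserted form. By the product rule, the second is a sum of products of some $G_m\Delta G_l$, $l>m$, with terms of level at most $J-p^m-p^l$. Since $\rho_m\le p^m$, it suffices to show that all terms of $G_m\Delta G_l$ have level less than $p^l$.

If $l<\nu$, this holds because $\Delta G_l=\chi_l$ has level $0$. If $l\ge\nu$, then $G_m\Delta G_l$ lies in $S[G_0,\ldots,G_{l-1}]$ by \eqref{eq_DGring}. By \eqref{eq_nil}, that ring is zero in all levels $\ge p^l$.
\end{proof}

\begin{lemma}\label{lem_fibre}
Let $h\in\kappa[ay,y]$ be non-zero and homogeneous of weight $w\ge1$.
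\begin{itemize}
\item[\textup{(i)}] If $\Delta h=0$ in $S$, then $h\in\beta_0\,\kappa[ay,y]$.
\item[\textup{(ii)}] In $S$ we have $\Delta h\ne c\chi_m$ for all $m\ge0$ and $c\in\kappa^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $\kappa$ the linear polynomials $t_1,\ldots,t_d$ are distinct, and $t_0=t_d$. Write $h=a^w\phi(X)$, so that $\sigma h=a^w\phi(X^q)/t_d^w$. Put $o_i=\ord_{t_i}h$. Since $\sigma t_{i+1}=t_i^q$,
\begin{equation}\label{eq_ord}
\ord_{t_i}\sigma h=qo_{i+1}\quad(1\le i<d),\qquad\ord_{t_d}\sigma h=qo_1-w\ge0.
\end{equation}
In particular $o_1\ge1$.

Suppose that $\Delta h=c\chi_m$ in $S$, where for the moment $c=0$ is allowed. Both $\beta_0$ and $\chi_m$ vanish at $t_1,\ldots,t_{d-1}$, so $\Delta h$ does too. By \eqref{eq_ord} we get successively $o_2\ge1,\ldots,o_d\ge1$.

(i) Let $c=0$. By \eqref{eq_beta0}, $\ord_{t_i}\Delta h\ge q^{d-i}$ for all $i$. Descending from $o_d\ge1$, formula \eqref{eq_ord} gives $o_i\ge q^{d-i}$ for all $i$. At $t_d$ it gives $qo_1-w\ge1$. So $h/\beta_0$ is a polynomial of weight $w-q^d+1$, and
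\[
q\ord_{t_1}(h/\beta_0)=qo_1-q^d\ge w-q^d+1.
\]
By \eqref{eq_crit} it lies in $\kappa[ay,y]$.

(ii) Let $c\ne0$, with $s$ and $\tau$ as in Definition \ref{def_G}. Comparing orders at $t_\tau$ shows that $\chi_m\ne0$ in $S$. Hence $w=\rho_m(q^d-1)$, which is not divisible by $q$.

If $\tau=d$, then $\Delta h$ does not vanish at $t_d$. But $h$ vanishes there, and so does $\sigma h$ because $qo_1\ne w$. This is a contradiction.

If $\tau<d$, then $w=q^d-1$. The order of $\Delta h$ is $q^{d-\tau}-p^s$ at $t_\tau$, and at least $q^{d-i}$ at every other $t_i$. As in (i), $o_i\ge q^{d-i}$ for $i>\tau$. Thus $\sigma h$ has order at least $q^{d-\tau}$ at $t_\tau$, which forces $o_\tau<q^{d-\tau}$. Continuing downwards, we find $o_i=qo_{i+1}<q^{d-i}$ for $i<\tau$. So $qo_1\le q^d-q<w$, contradicting \eqref{eq_ord}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}\textup{(d)} for finite $v$]
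A non-zero homogeneous element of $\Lambda_v^\circ/\varpi\Lambda_v^\circ$ has the form
\[
g=\sum_{i\le J}h_iG^{[i]},\qquad h_J\ne0,
\]
where each $h_i$ is a $\kappa$-combination of monomials $b^ly^r$ with $r<N$. As a polynomial in $b$ and $y$, the element $\beta_0$ is monic of degree $N$ in $y$. So it does not divide $h_J$ in $\kappa[b,y]$. Now
\[
\Delta(h_iG^{[i]})=(\Delta h_i)G^{[i]}+(\sigma h_i)\Delta G^{[i]}.
\]
Lemmas \ref{lem_lead} and \ref{lem_fibre}(i) therefore give:
\begin{equation}\label{eq_star}
\text{if $\wt h_J>0$, then $\Delta g\ne0$, with top-level term $(\Delta h_J)G^{[J]}$.}
\end{equation}

Suppose that $g$ has positive weight and $\Delta g=0$ in $\overline\Lambda$. By \eqref{eq_star}, $h_J$ is a constant, say $h_J=1$, and then $J\ge1$. Put $g'=G^{[J]}-g$. By Lemma \ref{lem_lead}, $\Delta g'=\Delta G^{[J]}$ has the non-zero top-level coefficient $J_m\chi_m$, where $m=\ord_pJ$. So $g'\ne0$, and all its coefficients have positive weight. Applying \eqref{eq_star} to $g'$ shows that $J_m\chi_m=\Delta h$ in $S$, where $h$ is the top coefficient of $g'$. This contradicts Lemma \ref{lem_fibre}(ii).
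\end{proof}

\section{The vector bundle of multiple zeta values}\label{sec_bundle}

Let $\bbP^1_\theta$ be the projective line over $\bbF_q$ with function field $K$. We describe a vector bundle by its generic fibre and by a lattice in that fibre at every place. A subspace of the generic fibre determines a subbundle and a quotient bundle.

\emph{All degrees of bundles on $\bbP^1_\theta$ are divided by $q$}, so that the polar divisor of $D$ has degree $1$. By the Birkhoff--Grothendieck theorem \cite{HM}, a bundle on a projective line over any field is a direct sum of line bundles. We call their degrees its \emph{indices}.

\subsection{The graded pieces}

We use the following bundles on $\bbP^1_\theta$, where $s\ge1$:
\[
\begin{array}{c|c|c}
\text{bundle}&\text{generic fibre}&\text{lattice at }v\\ \hline
\sV_w&\cZ_w^{(K)}&\cZ_w^{(O_v)}\\
\sP_j&(R/aR)_{j(q-1)}&O_vg_j\\
\sA_s&(aR)_s&(a\Lambda_v)_s\\
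\sA_s^\circ&R_s^\circ&(\Lambda_v^\circ)_s
\end{array}
\]
These are well defined because, for fixed $j$, we have $g_j=y^j$ at almost all $v$. By Proposition \ref{prop_local}(d), $\Delta$ embeds $\sA_s^\circ$ as a subbundle of $\sA_s$. Put $\sH_s=\sA_s/\Delta\sA_s^\circ$. The ranks of the $\sH_s$ have generating function $H(x)$.

By Proposition \ref{prop_local}(a), the element $y^j/M_j$ generates $\sP_j$ at every finite place, and $y^j/D^j$ generates it at $\infty$. Hence
\[
\deg\sP_j=e_j.
\]
Filtering by powers of $a$ exhibits $\sA_s$ as a successive extension of the $\sP_j$ with $j(q-1)<s$. So its quotient $\sH_s$ has non-negative indices. In the same way $\sA_s^\circ$ is a successive extension of line bundles of degrees $e_j-i$, where $qi+j(q-1)=s$; the term $-i$ comes from the choice $b=ay/D$ at $\infty$. Consequently
\begin{equation}\label{eq_delta}
\delta(x):=\sum_s(\deg\sH_s)x^s=-\frac{E(x)}{W(x)}+\frac{x^q}{(1-x^q)^2(1-x^{q-1})}.
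\end{equation}

Let $\sV_{w,k}$ be the subbundle of $\sV_w$ with generic fibre $\tpi^{k(q-1)}\cZ^{(K)}_{w-k(q-1)}$, and put $\overline{\sV}_w=\sV_w/\sV_{w,1}$.

\begin{proposition}\label{prop_gr}
\textup{(i)} The map $g\mapsto g(\infty)$ identifies $\sP_k$ with $\sV_{k(q-1),k}$, and multiplication induces an isomorphism
\[
\sP_k\otimes\overline{\sV}_{w-k(q-1)}\cong\sV_{w,k}/\sV_{w,k+1}.
\]
\textup{(ii)} The bundle $\overline{\sV}_u$ has a filtration with graded pieces
\[
\bigoplus_{s_1+\cdots+s_r=u}\sH_{s_1}\otimes\cdots\otimes\sH_{s_r}\qquad(r\ge0).
\]
\textup{(iii)} $\deg\sV_w=d_w-d_w^{(K)}$.
\end{proposition}

\begin{proof}
At every $v$, the elements of Proposition \ref{prop_basis} with $j\ge k$ form a basis of $\sV_{w,k}$. This gives (i).

Filter the generic fibre of $\overline{\sV}_u$ by the spans of the iterated sums of length at most $r$. By Lemma \ref{lem_parts}, $I$ induces a map from the generic fibre of the bundle in (ii) to the $r$-th graded piece. By Proposition \ref{prop_basis} and the claim in its proof, this map sends the tensors of elements of $\Omega_v$ to a basis of the lattice at $v$, for every $v$. This gives (ii).

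By (i), (ii), \eqref{eq_H} and \eqref{eq_delta},
\[
\sum_w(\deg\sV_w)x^w=\frac{E}{1-H}+\frac{\delta}{(1-x^{q-1})(1-H)^2}=\frac{x^qW^2}{(1-x^q)^2}=x^qP^2.
\]
Comparing with \eqref{eq_dims} gives (iii).
\end{proof}

\subsection{Descent to the $D$-line}\label{subsec_descent}

Let $\bbF$ be $\bbF_p$ or $\bbF_q$, and let $\bbP^1_D$ be the projective line over $\bbF$ with function field $F=\bbF(D)$. Treating $D$ as a parameter and examining $D=\infty$ is in the spirit of the determinant argument in \cite[\S5]{HHLL}.

Let $\sV_w'$ be the bundle on $\bbP^1_D$ with generic fibre $\cZ_w^{(F)}$ whose lattices are spanned by the CMPLVs of weight $w$. By Theorems \ref{thm_K} and \ref{thm_facts}, $K\otimes_F\cZ_w^{(F)}=\cZ_w^{(K)}$. So $\sV_w$ is the pullback of $\sV_w'$ under the finite flat map $\bbP^1_\theta\to\bbP^1_D$. With our normalization, pullback preserves degrees and indices.

\begin{proposition}\label{prop_H0}
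We have $H^0(\bbP^1_D,\sV_w')=\cZ_w^{(\bbF)}$.
\end{proposition}

\begin{proof}
The CMPLVs are global sections and generate $\sV_w'$, so its indices are non-negative. By Proposition \ref{prop_gr}(iii), $H^0$ has dimension $\deg\sV_w+d_w^{(K)}=d_w$. Its subspace $\cZ_w^{(\bbF)}$ has dimension at least $d_w$ by Theorem \ref{thm_HHLL}(1).
\end{proof}

\section{The proof of Theorem \ref{thm_pi}}\label{sec_pi}

Take $\bbF=\bbF_q$. Since $\tpi^{q-1}=-D\LiA(q-1)$, the generic fibre of $\sV_{w,k}$ is defined over $F$. So $\sV_{w,k}$, $\overline{\sV}_w$ and $\sP_k$ are pullbacks of bundles $\sV'_{w,k}$, $\overline{\sV}{}'_w$ and $\sP'_k$ on $\bbP^1_D$. The multiplication map of Proposition \ref{prop_gr}(i) is defined over $F$, and it is an isomorphism on $\bbP^1_D$ by faithful flatness. Proposition \ref{prop_H0} gives
\[
H^0(\sV'_{w,k})=\cZ_{w,k},\qquad H^0(\sP'_j)=\cE_j.
\]

The section $\tpi^{j(q-1)}/M_j$ generates $\sP'_j$ over the affine line and vanishes to order $e_j$ at infinity. This proves (i).

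The bundle $\overline{\sV}{}'_u$ is a quotient of $\sV'_u$, so its indices are non-negative. Hence $H^1$ vanishes for every $\sP'_k\otimes\overline{\sV}{}'_u$, and therefore for every $\sV'_{w,k}$. With $u=w-k(q-1)$ we obtain
\begin{equation}\label{eq_grZ}
\cZ_{w,k}/\cZ_{w,k+1}\cong H^0(\sP'_k\otimes\overline{\sV}{}'_u).
\end{equation}
The case $k=0$ shows that $\cZ_u^{(\bbF_q)}$ maps onto $H^0(\overline{\sV}{}'_u)$. For two bundles on $\bbP^1$ with non-negative indices, products of global sections span the global sections of the tensor product. Thus
\[
\cZ_{w,k}=\cE_k\cdot\cZ_u^{(\bbF_q)}+\cZ_{w,k+1},
\]
and (ii) follows by descending induction on $k$.

The rank of $\overline{\sV}{}'_u$ is $\bar r_u$. Put $h_u=\dim H^0(\overline{\sV}{}'_u)$. Then \eqref{eq_grZ} has dimension $h_u+e_k\bar r_u$. Summing over $k$ gives
\[
\sum_wd_wx^w=\frac{\sum_uh_ux^u}{1-x^{q-1}}+E(x)\sum_u\bar r_ux^u.
\]
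So $h_u=\bar d_u$ by \eqref{eq_bar}, which proves (iii).\qed

\section{The proof of Theorem \ref{thm_L}}\label{sec_L}

\subsection{The dimension over $L$}

Let $\mu_{w,i}$, $1\le i\le d_w^{(K)}$, be the indices of $\sV_w$, and define $\mu_w=\max_i\mu_{w,i}$. Take $\bbF=\bbF_p$ in Section \ref{subsec_descent} and split $\sV_w'$ into line bundles. Proposition \ref{prop_H0} gives a $K$-basis $(z_i)$ of $\cZ_w^{(K)}$ such that the elements
\[
D^lz_i\qquad(0\le l\le\mu_{w,i})
\]
form an $\bbF_p$-basis of $\cZ_w^{(\bbF_p)}$. The $z_i$ are linearly independent over $\overline K$ by Theorem \ref{thm_facts}(iii). Therefore, for every subfield $L$ of $\overline K$,
\begin{equation}\label{eq_dimL}
\dim_L\cZ_w^{(L)}=\sum_i\min\{n_L,\ \mu_{w,i}+1\},\qquad\text{where}\quad\sum_i(\mu_{w,i}+1)=d_w.
\end{equation}

So assertion (1) of Theorem \ref{thm_HHLL} holds over $L$ exactly when $n_L>\mu_w$. The $d_w$ values in assertion (2) form an $\bbF_p$-basis of $\cZ_w^{(\bbF_p)}$, and hence span $\cZ_w^{(L)}$. The quadruple-carry relations have coefficients in $\bbF_p$, so their rank over $L$ is the same as over $\bbF_q$, namely $\#\cI_w-d_w$. Thus (2) and (3) are each equivalent to (1). This proves Theorem \ref{thm_L}(i). Formula \eqref{eq_dimL} also gives the first assertion and the upper bound in Theorem \ref{thm_L}(ii).

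\subsection{Bounds for $\mu_w$}

\begin{lemma}\label{lem_Hbound}
Every index of $\sH_s$ is at most $e_j+2j$, where $j=\lfloor s/(q-1)\rfloor$.
\end{lemma}

\begin{proof}
Let $\widetilde{\sH}$ be the quotient bundle of $\sA_s$ with generic fibre $(aR)_s/\Delta(ayR^\circ)_s$. The relations defining this fibre are
\[
a^iy^l\equiv a^{qi}(y-Da^{q-1})^{l-i}\qquad(1\le i\le l).
\]
Each of them lowers the degree in $y$. So the monomials $a^iy^l$ of weight $s$ with $l<i$ form a basis, and for finite $v$ the elements of $aO_v[a,y]$ have coordinates in $O_v$. Since $M_i$ divides $M_j$ for $i\le j$, Proposition \ref{prop_local}(a) shows that the elements of $(a\Lambda_v)_s$ have coordinates in $M_j^{-1}O_v$.

At $\infty$, with $g_1=y/D$, the relations read $a^ig_1^l\equiv D^{-i}a^{qi}(g_1-a^{q-1})^{l-i}$. So the elements of $(a\Lambda_\infty)_s$ have coordinates in $O_\infty$. The coordinates thus give an injective map from $\widetilde{\sH}$ to a direct sum of line bundles of degree $(\deg_\theta M_j)/q=e_j+j$.

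If $q-1\nmid s$, then $\sH_s=\widetilde{\sH}$ and we are done. Otherwise $\sH_s$ is the quotient of $\widetilde{\sH}$ by a subbundle isomorphic to $\sP_j$, generated at each place by $\Delta g_j$. A line subbundle of $\sH_s$ of degree $m$ lifts to a subbundle of rank two and degree $m+e_j$. Hence $m+e_j\le2(e_j+j)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq_mu}]
Multiplication by $\LiA(1)^{w-j(q-1)}$ is a non-zero map $\sP_j\to\sV_w$, so $\mu_w\ge e_j$.

Since each $\Lambda_v$ is a ring, there are non-zero maps $\sP_i\otimes\sP_l\to\sP_{i+l}$. So $e_i+e_l\le e_{i+l}$, and $e_i$ is non-decreasing. By Lemma \ref{lem_Hbound}, every index of a bundle
\begin{equation}\label{eq_piece}
\sP_k\otimes\sH_{s_1}\otimes\cdots\otimes\sH_{s_r},\qquad k(q-1)+s_1+\cdots+s_r=w,
\end{equation}
is then at most $e_j+2j$. By Proposition \ref{prop_gr}, any line subbundle of $\sV_w$ admits a non-zero map to one of these bundles. This gives the upper bound.
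\end{proof}

\begin{proof}[Proof of \eqref{eq_asymp}]
Uniformly for $d,J\ge1$,
\[
\psi_d(J)=\sum_{m\ge1}(p^m-p^{m-1})\Big\lfloor\frac J{p^m}\Big\rfloor+O(J)=\frac{p-1}pJ\log_pJ+O(J).
\]
The primes of degree $d$ have total degree $q^d+O(q^{d/2})$. They divide $M_j$ only if $d\le\log_q(w+1)$. In that range $J=\lfloor j/N_d\rfloor=\lfloor w/(q^d-1)\rfloor$ satisfies
\[
J=wq^{-d}+O(wq^{-2d}+1),\qquad\log_pJ=\nu(\log_qw-d)+O(1).
\]
So these primes contribute
\[
\frac{p-1}p\,\nu w(\log_qw-d)+O\big(w+(wq^{-d/2}+q^d)\log w\big)
\]
to $\deg_\theta M_j$. Summing over $d$ gives
\[
\deg_\theta M_j=\frac{p-1}{2p}\,\nu w(\log_qw)^2+O(w\log w).
\]
Now apply \eqref{eq_mu} and $\nu\log_qw=\log_pw$.
\end{proof}

\subsection{The lower bound for the dimension}

Let $m_{w,i}$, $1\le i\le d_w^{(K)}$, be the indices of all the bundles \eqref{eq_piece} taken together. By Proposition \ref{prop_gr}, $\sV_w$ is a successive extension of line bundles of these degrees. In particular the numbers $m_{w,i}+1$ have mean $\eta=d_w/d_w^{(K)}$.

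Let $x_0\in(0,1)$ be the positive root of $x+\cdots+x^q=1$. It is a simple root and the only root with $|x|\le x_0$. By \eqref{eq_dims}, $d_w^{(K)}\asymp x_0^{-w}$ and $\eta\asymp w$.

\begin{lemma}\label{lem_var}
We have $\sum_i(m_{w,i}+1-\eta)^2=O(w\,d_w^{(K)})$.
\end{lemma}

\begin{proof}
For a real number $\xi$ and $r=0,1,2$, put
\[
f_r(x)=\sum_{j\ge0}\big(e_j-\xi j(q-1)\big)^rx^{j(q-1)},\qquad
H_r(x)=\sum_{s\ge1}\sum_m(m-\xi s)^rx^s,
\]
where $m$ runs over the indices of $\sH_s$. The coefficients grow polynomially, by Lemma \ref{lem_Hbound} and the estimate for $M_j$ above. So these series converge for $|x|<1$. We have $H_0=H$, and we choose $\xi$ so that $H_1(x_0)=0$.

Degrees of line bundles add under tensor product. Expanding the square therefore gives
\[
\sum_w\sum_i(m_{w,i}-\xi w)^2x^w=\frac{f_2}{1-H}+\frac{2f_1H_1+f_0H_2}{(1-H)^2}+\frac{2f_0H_1^2}{(1-H)^3}.
\]
By \eqref{eq_H}, the only possible singularity of the right side in $|x|\le x_0$ is a pole at $x_0$. Its order is at most two because $H_1(x_0)=0$. Hence $\sum_i(m_{w,i}-\xi w)^2=O(wx_0^{-w})$. Replacing $\xi w$ by the mean $\eta-1$ does not increase the sum.
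\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm_L}\textup{(ii)}]
We may assume that $n=n_L$ is finite. Twist by the divisor $-(q(n-1)+1)\,[\infty]$ on $\bbP^1_\theta$. A line bundle of normalized degree $m$ then has a space of global sections of dimension $q\max\{0,m+1-n\}$. Since $H^0$ is left exact,
\[
\sum_i\max\{0,\mu_{w,i}+1-n\}\le\sum_i\max\{0,m_{w,i}+1-n\}.
\]
Subtract both sides from $d_w$ and use \eqref{eq_dimL}. This gives
\[
\dim_L\cZ_w^{(L)}\ge\sum_i\min\{n,m_{w,i}+1\}\ge\min\{n,\eta\}\sum_i\Big(1-\frac{|m_{w,i}+1-\eta|}{\eta}\Big).
\]
By Lemma \ref{lem_var}, the Cauchy--Schwarz inequality and $\eta\asymp w$, the last sum is at least $(1-Cw^{-1/2})d_w^{(K)}$. Finally, $d_w^{(K)}\min\{n,\eta\}=\min\{nd_w^{(K)},d_w\}$. This completes the proof of Theorem \ref{thm_L}.
\end{proof}

\end{document}
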